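\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F_2}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Minc's generating function and a short proof of the
Hai--Schwartz--Nam resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hai, Schwartz and Nam determined the minimal injective resolution, in unstable
modules over the mod $2$ Steenrod algebra, of the cohomology $L'_n$ of a
Steinberg summand of a Thom spectrum over $B(\mathbb Z/2)^n$. Its terms are the
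tensor products $L_{n-s}\otimes J(2^s-1)$ of Steinberg and Brown--Gitler
modules. We give a short proof of their theorem. Its main difficulty, the
surjectivity of a map onto $J(2^s-1)$, is settled by a closed formula for a
preimage of each monomial. No explicit basis of the Steinberg modules is needed
beyond rank two, and minimality is checked with a single Milnor operation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\U$ be the category of unstable modules over the mod $2$ Steenrod algebra
$\A$. Its injective objects have been classified \cite{LS89}, but the
classification gives no method for finding the minimal injective resolution of a
given module. This article concerns a family of infinite modules whose minimal
resolutions were first guessed from an identity between power series.

Let $\mu_s=\sum X^{k_1+\dots+k_s}$, the sum being taken over the sequences of
positive integers with $k_j\le 2k_{j+1}$ for $j<s$ and $k_s=1$, and let
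$\mu_0=1$. These are the sequences counted by Minc's partition function.
Andrews \cite{And81} proved that
\[
X^{2^n-1}\ell_n=\sum_{s=0}^n(-1)^s\ell_{n-s}\,\mu_s,
\qquad\text{where}\quad
\ell_r=\prod_{j=1}^r\frac{X^{2^j-1}}{1-X^{2^j-1}} .
\]
Here $\ell_r$ is the Poincar\'e series of the Steinberg module $L_r$, and $\mu_s$
is that of the Brown--Gitler module $J(2^s-1)$. The left side is the series of
$L'_n=\omega_nL_n$, where $\omega_n$ is the top Dickson invariant. This module
is the cohomology of a summand of a Thom spectrum \cite{Tak99}. Lannes and
Schwartz conjectured that the identity comes from a resolution, and Hai, Schwartz
and Nam proved it.

\begin{theorem}[{\cite[Th\'eor\`eme 1.1]{HSN}}]\label{main}
For every $n\ge1$ the module $L'_n$ has a minimal injective resolution in $\U$ of
the form
\[
0\to L'_n\to L_n\to L_{n-1}\otimes J(1)\to\cdots\to
L_1\otimes J(2^{n-1}-1)\to J(2^n-1)\to0 ,
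\]
the term in cohomological degree $s$ being $L_{n-s}\otimes J(2^s-1)$.
\end{theorem}

We give a simpler proof of this theorem. The morphisms are the same as in
\cite{HSN}, so the computations of extension groups and cohomotopy groups deduced
there are unaffected, and we do not repeat them.

The main new ingredient is a formula. Recall that $J(k)$ is the part of weight
$k$ of $\F[t_0,t_1,\dots]$, where $t_j$ has weight $2^j$, that $L_1=x\F[x]$, and
that there is a unique nonzero morphism $\pi_s\colon L_1\to J(2^s)$.

\begin{theorem}\label{formula}
Let $s\ge 0$ and let $m=t_0^{\alpha_0}\cdots t_s^{\alpha_s}$ have weight
$2^{s+1}-1$. Let $m_i\in J(2^s-1)$ be the part of weight $2^s-1$ of the
coefficient of $x^i$ in
\[
\prod_{j=0}^s\,(x+t_j+t_{j+1}+\dots+t_s)^{\alpha_j}.
\]
Then $m=\sum_{i\ge1}\pi_s(x^i)\,m_i$.
\end{theorem}

Our proof departs from that of \cite{HSN} in three places.
\begin{enumerate}
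\item The central step of \cite{HSN} is the surjectivity of a map
$L_1^{\otimes s}\to J(2^s-1)$. It is deduced there from the Campbell--Selick
isomorphism \cite{CS90} and from a theorem, proved by induction and a case
analysis, that $H_{2^s-1}B(\mathbb Z/2)^s$ is cyclic over the semigroup of
matrices. Theorem \ref{formula} replaces both. Its proof computes one
coefficient of a power series in two ways.
\item The appendix of \cite{HSN} constructs a basis of $L_r$ and analyses its
coproduct, using the Hecke algebra, M\`ui's invariants and the stable total
square. We need only the leading monomials of $L_r$, and these are forced by the
case $r=2$ and the Poincar\'e series.
\item Minimality is deduced in \cite{HSN} from the indecomposability theorem of
\cite{LS89}. Here it is verified directly.
\end{enumerate}
We keep from \cite{HSN} the complex, the two families of indexing sequences with
the pairing between them, and the rewriting and counting argument of Section
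\ref{s:basis}. Deducing exactness from leading terms is the method of Priddy's
theorem on Poincar\'e--Birkhoff--Witt algebras \cite{Pri70}. Apart from standard
facts about $\A$, we quote three classical results, \ref{MP}, \ref{Miller} and
\ref{LZ} below, all of which \cite{HSN} also uses.

Later work has placed the resolution in wider settings. Hai \cite{Hai12} obtained
its analogue at odd primes from a Koszul complex. Bourguiba, Lannes, Schwartz and
Zarati \cite{BLSZ} constructed acyclic complexes in equivariant cohomology, and
they report Hai's result that one of these yields an injective resolution
containing that of Theorem \ref{main} as a direct summand. In the related paper
\cite{Hai21}, Brown--Gitler modules are identified by means of Stanley--Reisner
rings and Inoue's work on the hit problem. Powell \cite{Pow26} has recently
derived the relevant complexes of \cite{BLSZ} from Koszul duality for incidence
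algebras and local duality. None of these results is used here.

Section \ref{s:inj} collects what we need about the injective modules.
In Section \ref{s:exact} we define the complex and prove that it is exact,
assuming a statement about a basis of $J(2^s-1)$. That statement and Theorem
\ref{formula} are proved in Section \ref{s:J}. Section \ref{s:min} establishes
minimality.

\section{Injective unstable modules}\label{s:inj}

A \emph{word} is a finite sequence $I=(i_1,\dots,i_r)$ of positive integers. Its
\emph{degree} is $i_1+\dots+i_r$. We write $x^I=x_1^{i_1}\cdots x_r^{i_r}$, and
$IK$ for the concatenation of two words. The word $I$ is
\begin{itemize}
\item \emph{steep} if $i_j>2i_{j+1}$ for all $j<r$;
\item \emph{flat} if $i_j\le 2i_{j+1}$ for all $j<r$, and $i_r=1$.
\end{itemize}
The empty word is both steep and flat. Words of the same length are ordered
lexicographically from the left. If $f$ is a nonzero homogeneous polynomial in
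$x_1,\dots,x_r$ divisible by $x_1\cdots x_r$, its \emph{leading word} is the
largest $I$ such that $x^I$ occurs in $f$.

We shall use twice the following case of Lucas's theorem. If $q$ is a power of
$2$ and $0\le a<3q$, then
\begin{equation}\label{lucas}
\binom aq\ \text{is odd}\iff q\le a<2q .
\end{equation}

\subsection{Steinberg modules}

The group $\GL_r=\GL_r(\F)$ acts on the unstable algebra
$P_r=\F[x_1,\dots,x_r]$ by $\sigma x_i=\sum_j\sigma_{ji}x_j$. For
$S\subset\GL_r$ put $\bar S=\sum_{\sigma\in S}\sigma$. The Steinberg idempotent
is $e_r=\bar B_r\bar\Sigma_r$, where $B_r$ and $\Sigma_r$ are the groups of upper
triangular matrices and of permutation matrices. Let $\omega_r$ be the product of
the nonzero linear forms. It is invariant under $\GL_r$ and generates an
$\A$-stable ideal. We therefore have unstable modules
\[
L_r=\omega_r\,e_rP_r=e_r(\omega_rP_r),\qquad L'_r=\omega_rL_r\subset L_r .
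\]
In particular $L_0=\F$ and $L_1=x\F[x]$.

\begin{proposition}[\cite{MP83}, see also \cite{Kuh87}]\label{MP}
The unstable module $L_r$ is isomorphic to a direct summand of $P_r$, and its
Poincar\'e series is $\ell_r$.
\end{proposition}

A steep word of length $r$ corresponds to an arbitrary choice of the positive
integers $a_j=i_j-2i_{j+1}$, where $i_{r+1}=0$, and its degree is
$\sum_j(2^j-1)a_j$. Hence \emph{in each degree, the dimension of $L_r$ is the
number of steep words of length $r$.}

The next lemma is standard. We identify $P_{a+b}$ with $P_a\otimes P_b$.

\begin{lemma}\label{coprod}
$L_{a+b}\subset L_a\otimes L_b$.
\end{lemma}

\begin{proof}
Let $U$ be the group of block matrices
$\left(\begin{smallmatrix}1_a&*\\0&1_b\end{smallmatrix}\right)$, and let $R$ be a
set of representatives for the cosets $(\Sigma_a\times\Sigma_b)\sigma$ in
$\Sigma_{a+b}$. Since $B_{a+b}=(B_a\times B_b)\ltimes U$ and
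$\Sigma_a\times\Sigma_b$ normalizes $U$, we have
$e_{a+b}=(e_a\otimes e_b)\bar U\bar R$. The operator $\bar U\bar R$ preserves
$\omega_{a+b}P_{a+b}$, which is contained in $\omega_aP_a\otimes\omega_bP_b$.
\end{proof}

\begin{proposition}\label{lead}
The module $L_r$ has a homogeneous basis $(w_I)$, indexed by the steep words of
length $r$, such that $w_I$ has leading word $I$.
\end{proposition}

\begin{proof}
By Gaussian elimination, $L_r$ has a homogeneous basis with distinct leading
words, and these are all the leading words of its homogeneous elements. In each
degree there are thus as many leading words as steep words. It suffices to prove
one inclusion between these two sets.

The cases $r\le1$ are clear. For $b,c\ge1$ the element
\[
\omega_2^b\,e_2(x_1^c)=(x_1^2x_2+x_1x_2^2)^b\,\bigl(x_2^c+(x_1+x_2)^c\bigr)
\]
of $L_2$ has leading word $(2b+c,b)$. So every steep word of length $2$ is a
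leading word, which settles the case $r=2$.

Let $r>2$, let $f\in L_r$ have leading word $I$, and let $1\le j<r$. By Lemma
\ref{coprod}, $f$ lies in $L_1^{\otimes j-1}\otimes L_2\otimes L_1^{\otimes r-j-1}$.
The coefficient of $\prod_{h\ne j,j+1}x_h^{i_h}$ in $f$ is therefore an element of
$L_2$, and its leading word is $(i_j,i_{j+1})$. By the case $r=2$ we get
$i_j>2i_{j+1}$. So every leading word is steep.
\end{proof}

\subsection{Brown--Gitler modules}

The module $J(k)$ represents the functor $M\mapsto (M^k)^*$ on $\U$. In
particular, a morphism to $J(k)$ which vanishes in degree $k$ is zero.

\begin{proposition}[\cite{Mil84}, {\cite[Chapter 2]{Sch94}}]\label{Miller}
Let $J=\F[t_0,t_1,\dots]$, where $t_j$ has degree $1$ and weight $2^j$. Let the
total square act as the ring endomorphism with $\Sq\,t_0=t_0$ and
$\Sq\,t_j=t_j+t_{j-1}^2$ for $j\ge1$. Then $J(k)$ is isomorphic to the part of
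$J$ of weight $k$.
\end{proposition}

Thus $J(k)$ is finite and is concentrated in degrees $0$ to $k$. Put
\[
\tau(z)=\sum_{j\ge0}t_jz^{2^j}\in J[[z]] .
\]
This series is additive: $\tau(z+u)=\tau(z)+\tau(u)$. If $\Sq$ acts on the
coefficients, then $\Sq\,\tau=\tau+\tau^2$, just as $\Sq\,x=x+x^2$. Writing
$[z^k]$ for the coefficient of $z^k$, we obtain morphisms of unstable modules
\[
\pi_s\colon L_1\to J(2^s),\qquad \pi_s(x^i)=[z^{2^s}]\,\tau(z)^i .
\]
They satisfy
\begin{equation}\label{top}
\pi_s(x^{2^s})=t_0^{2^s},\qquad \pi_s(x^i)=0\quad\text{for } i>2^s .
\end{equation}

\subsection{The Lannes--Zarati theorem}

\begin{theorem}[\cite{LZ86}]\label{LZ}
For all $r,k\ge0$, the module $P_r\otimes J(k)$ is injective in $\U$.
\end{theorem}

By Proposition \ref{MP}, the modules $L_r\otimes J(k)$ are then injective as well.

\section{The morphisms and exactness}\label{s:exact}

Fix $n\ge1$. Put $C^s=L_{n-s}\otimes J(2^s-1)$ for $0\le s\le n$, and put
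$C^{-1}=L'_n$ and $C^{n+1}=0$.

\subsection{Construction of the morphisms}

Let $d^{-1}$ be the inclusion of $L'_n$ in $L_n$, and let $d^n=0$. For $0\le s<n$,
Lemma \ref{coprod} allows us to define $d^s\colon C^s\to C^{s+1}$ as the
restriction of
\[
L_{n-s-1}\otimes L_1\otimes J(2^s-1)\to C^{s+1},\qquad
f\otimes h\otimes m\mapsto f\otimes\pi_s(h)\,m .
\]

\begin{proposition}\label{complex}
We have $d^{s+1}d^s=0$ for $-1\le s<n$.
\end{proposition}

\begin{proof}
The elements of $L'_n$ are divisible by $x_n^2$, so $d^0d^{-1}=0$ by \eqref{top}.
The case $s=n-1$ is trivial. For $0\le s\le n-2$, use the inclusion
$L_{n-s}\subset L_{n-s-2}\otimes L_2$ and the following lemma.
\end{proof}

\begin{lemma}\label{relation}
For $s\ge0$, the morphism $L_1\otimes L_1\to J(3\cdot2^s)$ given by
$h\otimes h'\mapsto\pi_{s+1}(h)\pi_s(h')$ vanishes on $L_2$.
\end{lemma}

\begin{proof}
Put $q=2^s$. It suffices to work in degree $3q$, where by \eqref{top} the morphism
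reads off the coefficient of $x_1^{2q}x_2^q$. In this degree, every element of
$L_2$ is a sum of polynomials
\[
e_2(x_1^ax_2^b)=x_1^a\bigl(x_2^b+(x_1+x_2)^b\bigr)
+x_1^b\bigl(x_2^a+(x_1+x_2)^a\bigr)
\]
with $a,b\ge1$ and $a+b=3q$. By \eqref{lucas}, the monomial $x_1^{2q}x_2^q$
occurs in the first summand exactly when $q<b<2q$, and in the second exactly when
$q<a<2q$. These two conditions are equivalent, so the coefficient is zero.
\end{proof}

\subsection{Proof of exactness}

Define $g_s\colon L_1^{\otimes s}\to J(2^s-1)$ by
\[
g_s(x^K)=\pi_{s-1}(x^{k_1})\,\pi_{s-2}(x^{k_2})\cdots\pi_0(x^{k_s}),
\]
with $g_0$ the identity of $\F$. The following statement is proved in Section
\ref{s:J}.

\begin{proposition}\label{basis}
Let $s\ge0$, and consider words of length $s$.
\begin{enumerate}
\item If $K$ is not flat, then $g_s(x^K)$ is a sum, possibly empty, of elements
$g_s(x^{K'})$ with $K'$ flat and $K'<K$.
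\item The elements $g_s(x^K)$ with $K$ flat form a basis of $J(2^s-1)$.
\end{enumerate}
\end{proposition}

For $0\le s\le n$, let $\W_s$ be the set of words $IK$ with $I$ steep of length
$n-s$ and $K$ flat of length $s$. By Propositions \ref{lead} and \ref{basis}, the
elements
\[
b^s_{IK}=w_I\otimes g_s(x^K),\qquad IK\in\W_s,
\]
form a basis of $C^s$. Let $\W_{n+1}$ be empty, and let $\W_{-1}$ be the set of
steep words of length $n$ whose last letter is at least $2$. The leading word of
$\omega_n$ is $\delta=(2^{n-1},\dots,2,1)$. For $W\in\W_{-1}$ the difference
$W-\delta$ is a steep word, and $b^{-1}_W=\omega_nw_{W-\delta}$ is an element of
$L'_n$ with leading word $W$. We set $b^s_W=0$ whenever $W\notin\W_s$.

These sets have the following property for $0\le s\le n$:
\begin{equation}\label{pairing}
\W_s\subset\W_{s-1}\cup\W_{s+1}.
\end{equation}
Indeed, let $W=(i_1,\dots,i_n)\in\W_s$. If $0<s<n$, then $W\in\W_{s-1}$ when
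$i_{n-s}>2i_{n-s+1}$, and $W\in\W_{s+1}$ otherwise. If $s=0$, then $W\in\W_{-1}$
when $i_n\ge2$, and $W\in\W_1$ otherwise. If $s=n$, then $W\in\W_{n-1}$.

\begin{lemma}\label{triangular}
Let $-1\le s\le n$ and $W\in\W_s$. Then $d^sb^s_W$ is equal to $b^{s+1}_W$ plus a
sum of elements $b^{s+1}_{W'}$ with $W'<W$.
\end{lemma}

\begin{proof}
For $s=-1$ this holds because $b^{-1}_W$ has leading word $W$, and for $s=n$ it is
trivial. Otherwise write $W=IK$ as above. The elements $w_H\otimes x^i$, with $H$
steep and $i\ge1$, form a basis of $L_{n-s-1}\otimes L_1$ and have distinct leading
words $Hi$. Hence $w_I=\sum w_H\otimes x^i$, where one term has $Hi=I$ and the
others have $Hi<I$. It follows that
\[
d^sb^s_W=\sum w_H\otimes g_{s+1}(x^{iK}).
\]
If $iK$ is flat, the corresponding term is $b^{s+1}_{HiK}$. If it is not, then
$b^{s+1}_{HiK}=0$, and by Proposition \ref{basis}(1) the term is a sum of elements
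$b^{s+1}_{W'}$ with $W'<HiK$.
\end{proof}

We can now prove exactness. The map $d^{-1}$ is injective. Let $0\le s\le n$, let
$y\in C^s$ be a nonzero homogeneous cocycle, and let $W$ be the largest word such
that $b^s_W$ occurs in $y$. If $W$ belonged to $\W_{s+1}$, then $b^{s+1}_W$ would
occur in $d^sy$ by Lemma \ref{triangular}, which is impossible. So
$W\in\W_{s-1}$ by \eqref{pairing}. By Proposition \ref{complex} and Lemma
\ref{triangular},
\[
y+d^{s-1}b^{s-1}_W
\]
is a cocycle of the same degree which involves only words smaller than $W$. There
are finitely many words of that degree, so $y$ is a coboundary by induction.

\section{A basis of $J(2^s-1)$}\label{s:J}

\subsection{The basis}\label{s:basis}

We prove Proposition \ref{basis}, granting that $g_s$ is surjective.

Suppose that $K$ is not flat. If $k_s>1$, then $g_s(x^K)=0$ by \eqref{top}.
Otherwise $k_j>2k_{j+1}$ for some $j$. The polynomial
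\[
w_{(k_j,k_{j+1})}(x_j,x_{j+1})\prod_{h\ne j,j+1}x_h^{k_h}\ \in L_1^{\otimes s}
\]
has leading word $K$, and $g_s$ kills it by Lemma \ref{relation}. So $g_s(x^K)$ is
a sum of elements $g_s(x^{K'})$ with $K'<K$ of the same degree. Assertion (1)
follows by induction on $K$.

By (1) and surjectivity, the elements $g_s(x^K)$ with $K$ flat span $J(2^s-1)$.
To prove (2), it remains to see that there are at most $\dim J(2^s-1)$ flat words
of length $s$. Given such a word, put $k_0=1$ and $\alpha_j=2k_{j+1}-k_j\ge0$ for
$0\le j<s$. The monomial $\prod_jt_j^{\alpha_j}$ has weight
$2^sk_s-k_0=2^s-1$, and it determines $K$. \qed

\subsection{Surjectivity of $g_s$}

We have $g_{s+1}(h\otimes f)=\pi_s(h)\,g_s(f)$, and $g_0$ is bijective.
Surjectivity therefore follows from Theorem \ref{formula} by induction on $s$.

\begin{proof}[Proof of Theorem \ref{formula}]
Put $q=2^s$, so that $\sum_j2^j\alpha_j=2q-1$. Let
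$\tau_j(u)=\sum_{h<j}t_hu^{2^h}$, with $\tau_0=0$, and consider
\[
F(v,u)=\prod_{j=0}^s\bigl(\tau(v)+\tau_j(u)\bigr)^{\alpha_j}
=\sum_{a,b}c_{a,b}\,v^au^b\ \in J[[v,u]].
\]
We compute the coefficient of $z^qu^{q-1}$ in $F(z+u,u)$ in two ways.

For $j\ge1$ the polynomial $\tau_j$ has degree $2^{j-1}$ in $u$, so the degree of
$F$ in $u$ is at most $\frac12\sum_j2^j\alpha_j<q$. If $c_{a,b}\ne0$ and
$a+b=2q-1$, we therefore have $q\le a<2q$, and $\binom aq$ is odd by
\eqref{lucas}. Hence
\[
[z^qu^{q-1}]\,F(z+u,u)=\sum_{a+b=2q-1}\binom aq c_{a,b}
=\sum_{a+b=2q-1}c_{a,b}=[u^{2q-1}]\,F(u,u)=m .
\]
The last equality holds because the lowest term of $\tau(u)+\tau_j(u)$ is
$t_ju^{2^j}$, so that the lowest term of $F(u,u)$ is $m\,u^{2q-1}$.

On the other hand, the additivity of $\tau$ gives
\[
F(z+u,u)=\prod_{j=0}^s\Bigl(\tau(z)+\sum_{h\ge j}t_hu^{2^h}\Bigr)^{\alpha_j}.
\]
Expand this product in powers of $\tau(z)$. In the coefficient of $\tau(z)^i$ the
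exponent of $u$ records the weight, and the term in $u^{q-1}$ is $m_iu^{q-1}$.
The term with $i=0$ does not involve $z$. Hence
\[
[z^qu^{q-1}]\,F(z+u,u)=\sum_{i\ge1}\bigl([z^q]\,\tau(z)^i\bigr)\,m_i
=\sum_{i\ge1}\pi_s(x^i)\,m_i .\qedhere
\]
\end{proof}

\begin{remark}
For $s=3$ and $m=t_0^5t_1^3t_2$, the nonzero $m_i$ are $m_3=t_0^5t_1$,
$m_5=t_0t_1^3$ and $m_6=t_0t_1t_2$. Since $\pi_3(x^3)=t_1^2t_2$,
$\pi_3(x^5)=t_0^4t_2$ and $\pi_3(x^6)=t_0^4t_1^2$, the formula reads $m=m+m+m$.
\end{remark}

\begin{remark}
The formula was suggested, through duality, by the fact that a nonzero polynomial
vanishing to order $q$ at every point of $\F^{\,d}$ has degree at least $2q$. This
is a case of the Schwartz--Zippel lemma with multiplicities of Dvir, Kopparty,
Saraf and Sudan \cite{DKSS13}. The proof above does not depend on it.
\end{remark}

\section{Minimality}\label{s:min}

We now know that $C^0\to\dots\to C^n$ is an injective resolution of $L'_n$. The
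following proposition says that it is minimal, and so completes the proof of
Theorem \ref{main}.

\begin{proposition}
For $0\le s\le n$, every nonzero submodule of $C^s$ has nonzero intersection with
$\ker d^s$.
\end{proposition}

\begin{proof}
Since $d^n=0$, we may assume that $s<n$. Let $\theta_i$ be the Milnor basis
element $\Sq(0,\dots,0,i)$, with $i$ in position $s+1$. By \cite{Mil58}, it has
degree $i(2^{s+1}-1)$ and coproduct $\sum_j\theta_j\otimes\theta_{i-j}$, and for a
linear form $x$ we have $\theta_1x=x^{2^{s+1}}$ and $\theta_ix=0$ when $i>1$.
For a homogeneous polynomial $f$, it follows that $\theta_af=f^{2^{s+1}}$ if
$\deg f=a$, and that $\theta_af=0$ if $\deg f<a$. For $i>0$ the operation
$\theta_i$ vanishes on $J(2^s-1)$, for reasons of degree.

Let $y\in C^s$ be nonzero and homogeneous. Write $y=\sum f_m\otimes m$, where the
$m$ are distinct monomials of $J(2^s-1)$ and the $f_m\in L_{n-s}$ are nonzero and
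homogeneous. If $a$ is the largest of the degrees of the $f_m$, then
\[
\theta_ay=\sum_{\deg f_m=a}f_m^{2^{s+1}}\otimes m\ne0 .
\]
Each $f_m^{2^{s+1}}$ is divisible by $x_{n-s}^{2^{s+1}}$, so $d^s\theta_ay=0$ by
\eqref{top}.
\end{proof}

\begin{thebibliography}{DKSS13}

\bibitem[And81]{And81} G. E. Andrews, \emph{The Rogers--Ramanujan reciprocal and
Minc's partition function}, Pacific J. Math. \textbf{95} (1981), 251--256.

\bibitem[BLSZ]{BLSZ} D. Bourguiba, J. Lannes, L. Schwartz and S. Zarati,
\emph{Complexes de modules \'equivariants sur l'alg\`ebre de Steenrod associ\'es
\`a un $(\mathbb Z/2)^n$-CW-complexe fini}, arXiv:2105.10281.

\bibitem[CS90]{CS90} H. E. A. Campbell and P. S. Selick, \emph{Polynomial algebras
over the Steenrod algebra}, Comment. Math. Helv. \textbf{65} (1990), 171--180.

\bibitem[DKSS13]{DKSS13} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan,
\emph{Extensions to the method of multiplicities, with applications to Kakeya sets
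and mergers}, SIAM J. Comput. \textbf{42} (2013), 2305--2328.

\bibitem[Hai12]{Hai12} Nguyen Dang Ho Hai, \emph{Un complexe de Koszul de modules
instables et cohomotopie d'un spectre de Thom}, Bull. Soc. Math. France
\textbf{140} (2012), 257--308.

\bibitem[Hai21]{Hai21} Nguyen Dang Ho Hai, \emph{Stanley--Reisner's ring and the
occurrence of the Steinberg representation in the hit problem}, arXiv:2106.01537.

\bibitem[HSN]{HSN} Nguyen Dang Ho Hai, L. Schwartz and Tran Ngoc Nam, \emph{La
fonction g\'en\'eratrice de Minc et une ``conjecture de Segal'' pour certains
spectres de Thom}, arXiv:0907.3698. Announced in C. R. Acad. Sci. Paris
\textbf{347} (2009), 599--602. Our references and comparisons are to the arXiv
text.

\bibitem[Kuh87]{Kuh87} N. J. Kuhn, \emph{The rigidity of $L(n)$}, Algebraic
topology (Seattle, 1985), Lecture Notes in Math. \textbf{1286}, Springer, 1987,
286--292.

\bibitem[LS89]{LS89} J. Lannes and L. Schwartz, \emph{Sur la structure des
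$A$-modules instables injectifs}, Topology \textbf{28} (1989), 153--169.

\bibitem[LZ86]{LZ86} J. Lannes and S. Zarati, \emph{Sur les
$\mathcal U$-injectifs}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986),
303--333.

\bibitem[Mil84]{Mil84} H. Miller, \emph{The Sullivan conjecture on maps from
classifying spaces}, Ann. of Math. \textbf{120} (1984), 39--87.

\bibitem[Mil58]{Mil58} J. Milnor, \emph{The Steenrod algebra and its dual}, Ann. of
Math. \textbf{67} (1958), 150--171.

\bibitem[MP83]{MP83} S. A. Mitchell and S. B. Priddy, \emph{Stable splittings
derived from the Steinberg module}, Topology \textbf{22} (1983), 285--298.

\bibitem[Pow26]{Pow26} G. Powell, \emph{Stanley--Reisner resolutions, with
applications to the algebraic complexes of Bourguiba, Lannes, Schwartz, and
Zarati}, arXiv:2612.03369.

\bibitem[Pri70]{Pri70} S. B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math.
Soc. \textbf{152} (1970), 39--60.

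\bibitem[Sch94]{Sch94} L. Schwartz, \emph{Unstable modules over the Steenrod
algebra and Sullivan's fixed point set conjecture}, University of Chicago Press,
1994.

\bibitem[Tak99]{Tak99} S. Takayasu, \emph{On stable summands of Thom spectra of
$B(\mathbb Z/2)^n$ associated to Steinberg modules}, J. Math. Kyoto Univ.
\textbf{39} (1999), 377--398.

\end{thebibliography}

\end{document}
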